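\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Duality for strongly regular configurations]{A short proof of duality for strongly regular configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Abreu, Funk, Kr\v{c}adinac, and Labbate proved that if the point graph
of a symmetric configuration is strongly regular, then its line graph is
strongly regular with the same parameters. We prove this in a few lines,
using only matrix multiplication and a sum of squares. There are no case
distinctions, and no spectral theory or results on partial geometries are
needed. The argument applies to one line at a time and can also be carried
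out by counting alone.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{symmetric $(v_k)$ configuration} consists of $v$ points and $v$
lines, with $k$ points on each line, $k$ lines through each point, and at
most one line through any two points. Joining distinct collinear points
gives its \emph{point graph}, and joining distinct concurrent lines gives
its \emph{line graph}. Both graphs are regular of degree $d=k(k-1)$. A
$d$-regular graph on $v$ vertices is a \emph{strongly regular graph}
$SRG(v,d,\lambda,\mu)$ if the number of common neighbors of two distinct
vertices is $\lambda$ for adjacent pairs and $\mu$ for all other pairs.

Abreu, Funk, Kr\v{c}adinac, and Labbate~\cite{AFKL22} call a symmetric
configuration \emph{strongly regular} when its point graph is. This
generalizes the symmetric case of the \emph{partial geometries} of
R.~C.~Bose~\cite{RCB63}, in which a point has a constant number of
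neighbors on every line not through it. The basic theorem on these
configurations, \cite[Theorem~2.3]{AFKL22}, says that the definition is
self-dual.

\begin{theorem}\label{main}
If the point graph of a symmetric $(v_k)$ configuration is a
$SRG(v,k(k-1),\lambda,\mu)$, then so is its line graph.
\end{theorem}

The proof in~\cite{AFKL22} has two cases. If the incidence matrix~$N$ is
invertible, the matrix equation of the point graph is conjugated by~$N$, in
the manner of Ryser's theorem on symmetric designs~\cite{HJR50}. If $N$ is
singular, an eigenvalue argument from~\cite{BHT97} shows that the
parameters are those of a partial geometry. A lemma of Cohen~\cite{AMC81}
then shows that the configuration is a partial geometry, and the known
parameters of the line graph of a partial geometry finish the proof.
Duals of symmetric partially balanced designs in general were studied
earlier by Hoffman~\cite{AJH63}, who showed that they need not be of the
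same type without additional hypotheses.

A second proof can be assembled from standard spectral results. The
matrices $NN^t$ and $N^tN$ have the same spectrum, hence so do the two
graphs; this is the device used for partial linear spaces
in~\cite{DK05, DHKS06}. Strong regularity and the parameters can then be
recovered from the spectrum, see \cite[Section~10.2]{GR01}. This proof is
quick to state because the work is done by the quoted results: equality of
the two spectra, diagonalizability of real symmetric matrices, and the
passage from parameters to eigenvalues and back.

In this paper we give a proof that needs none of these results. Consider
the matrix by which the line graph fails to be strongly regular. It is
annihilated by~$N$, and this makes its square a multiple of itself. It is
also symmetric with zero diagonal, so it must be zero. The matrix
identities we start from are standard and appear in~\cite{AFKL22}, and
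proving regularity by a vanishing sum of squares is a classical technique,
used for instance in \cite[Theorem~2.5]{AFKL22}. Our contribution is the
observation that the zero diagonal can take the place of invertibility
of~$N$.

Section~\ref{sec2} contains the proof of Theorem~\ref{main}. In
Section~\ref{sec3}, which is not needed for that proof, we translate the
argument into counting and obtain a local form of the theorem.

\section{Strong regularity of the line graph}\label{sec2}

Let $N$ be the incidence matrix of a symmetric $(v_k)$ configuration, with
rows indexed by points and columns by lines. Write $I$ for the identity
matrix and $J$ for the all-one matrix of order~$v$. The point and line
graphs have adjacency matrices $A=NN^t-kI$ and $B=N^tN-kI$, and
\begin{equation}\label{basic}
NB=AN,\qquad NJ=JN=kJ.
\end{equation}
For the adjacency matrix $X$ of a $d$-regular graph on $v$ vertices, put
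$$E_X=X^2-dI-\lambda X-\mu(J-I-X).$$
The entries of $X^2$ count common neighbors. Hence $E_X$ is a symmetric
matrix with zero diagonal, and $E_X=0$ says exactly that the graph is a
$SRG(v,d,\lambda,\mu)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $E=E_B$. By~\eqref{basic} we have $NE=E_AN=0$. Since $B=N^tN-kI$ and
$J=\frac1k JN$, it follows that
$$BE=-kE,\qquad JE=0.$$
But $E$ is a linear combination of $B^2$, $B$, $I$, and $J$, so $E^2=cE$
for some scalar~$c$. For every line~$\ell$, the diagonal entry of this
equation reads
$$\sum_m (E_{\ell m})^2=c\,E_{\ell\ell}=0.$$
Therefore $E=0$.
\end{proof}

Nothing was assumed about the rank of~$N$ or the values of $\lambda$
and~$\mu$. In particular, the proof covers singular incidence matrices and
complete or disconnected point graphs.

The proof in~\cite{AFKL22} has a by-product, going back
to~\cite{BHT97, AMC81}, which is not part of Theorem~\ref{main}. To show
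that it is not lost, we now deduce it from the theorem.

\begin{proposition}\label{singular}
A strongly regular configuration with a singular incidence matrix is a
partial geometry.
\end{proposition}

\begin{proof}
Take $x\neq 0$ with $Nx=0$. Then $Bx=-kx$ and $Jx=0$, so $E_Bx=0$ gives
$d-\mu=k\theta$, where $\theta=k+\lambda-\mu$. Put
$Z=A-\theta I-\frac{\mu}{k^2}J$. We have
$$ZNN^t=(A-\theta I)(A+kI)-\mu J=E_A=0.$$
Hence $(ZN)(ZN)^t=0$ and $ZN=0$, that is, $AN=\theta N+\frac{\mu}{k}J$.
The entry of this equation at a non-incident pair $(P,\ell)$ says that $P$
has exactly $\mu/k$ neighbors on~$\ell$.
\end{proof}

\section{A local version by counting}\label{sec3}

We write $\sim$ for adjacency in either graph of a symmetric $(v_k)$
configuration. For vertices $x$, $y$ of the same graph, let $c(x,y)$ be the
number of their common neighbors. Fix numbers $\lambda$ and $\mu$, and let
$w(x,y)$ be $d$ if $x=y$, $\lambda$ if $x\sim y$, and $\mu$ otherwise.

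\begin{definition}
A point or line $x$ is \emph{$(\lambda,\mu)$-regular} if $c(x,y)=w(x,y)$
for all vertices $y$ of its graph.
\end{definition}

Thus, either graph is a $SRG(v,d,\lambda,\mu)$ precisely when all its
vertices are $(\lambda,\mu)$-regular. The next lemma takes the place of the
identity $NE_B=E_AN$.

\begin{lemma}\label{pencil}
For every point $P$ and line $\ell$ of a symmetric configuration,
$$\sum_{m\ni P} w(\ell,m)=\sum_{Q\in\ell} w(P,Q),\qquad
\sum_{m\ni P} c(\ell,m)=\sum_{Q\in\ell} c(P,Q).$$
\end{lemma}

\begin{proof}
The number $a(P,\ell)$ of neighbors of $P$ on $\ell$ is also the number of
neighbors of $\ell$ through~$P$. Indeed, both are $k-1$ if $P\in\ell$, and
otherwise $Q\mapsto PQ$ is a bijection between the two sets. So the two
sums in the first identity have equally many terms of each of the three
kinds.

For the second identity, count the incident point-line pairs $(R,n)$ with
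$R\sim P$ and $n\sim\ell$. Choosing $n$ first gives
$\sum_{n\sim\ell}a(P,n)$. This is also the number of pairs of lines $(n,m)$
with $\ell\sim n\sim m$ and $P\in m$, which is the left-hand side. Dually,
choosing $R$ first gives the right-hand side.
\end{proof}

\begin{theorem}\label{local}
In a symmetric configuration, a line is $(\lambda,\mu)$-regular whenever
all of its points are.
\end{theorem}

\begin{proof}
Let $\ell$ be such a line and put $e(m)=c(\ell,m)-w(\ell,m)$, so that
$e(\ell)=0$. By Lemma~\ref{pencil}, the sum of $e$ over the lines through
any point is zero. Adding these sums over all points, and then over the
points of a line~$n$, gives
$$\sum_m e(m)=0,\qquad \sum_{m\sim n}e(m)=-k\,e(n).$$
Hence $e$ sums to zero over each of the following sets: $\{\ell\}$, the
neighbors of~$\ell$, and the remaining lines. It follows that
$\sum_m w(\ell,m)e(m)=0$, and so
$$\sum_m e(m)^2=\sum_m c(\ell,m)e(m)
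=\sum_{n\sim\ell}\,\sum_{m\sim n}e(m)=k^2e(\ell)=0.$$
Thus $e(m)=0$ for every line~$m$.
\end{proof}

Applied to every line, Theorem~\ref{local} gives Theorem~\ref{main} without
any use of matrices. It also applies to configurations that are not
strongly regular.

\begin{example}
Take the points $O$, $X_i$, $Y_i$, $Z_i$ for $i=1,2,3$. The line
$\ell=\{Z_1,Z_2,Z_3\}$, the three lines $\{O,X_i,Y_i\}$, and the six lines
$\{X_i,Y_j,Z_h\}$ with $\{i,j,h\}=\{1,2,3\}$ form a $(10_3)$ configuration.
All points of $\ell$ are $(3,4)$-regular, but the point graph is not
strongly regular.
\end{example}

Indeed, $Z_1$ is adjacent to $Z_2$ and $X_2$, with
$c(Z_1,Z_2)=c(Z_1,X_2)=3$. It is not adjacent to $O$ or $X_1$, and
$c(Z_1,O)=c(Z_1,X_1)=4$. Permuting the indices and exchanging $X$ with $Y$
accounts for all other pairs containing a point of~$\ell$. On the other
hand, the non-adjacent points $X_1$ and $X_2$ have the five common
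neighbors $O$, $Y_1$, $Y_2$, $Y_3$, $Z_3$.

\end{document}
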